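# A short elementary proof of the Anderson–Brownawell–Papanikolas theorem on geometric gamma values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anderson, Brownawell and Papanikolas proved that all algebraic relations among special values of the geometric Γ-function over $\mathbb F_q[T]$ are explained by the standard functional equations. We prove this directly from the partial products of Γ. These are values of a Mahler function, and the diamond brackets are exponents in their prime factorizations. The two facts give algebraic independence by a dimension count. No $t$-motives, algebraic curves or transcendence criteria are used.

## 1. Introduction

### 1.1. The theorem

Let $A=\mathbb F_q[T]$, let $A_+$ be the set of monic polynomials, and let $k=\mathbb F_q(T)$, with $|T|=q$. Let $\mathbb C_\infty$ be the completed algebraic closure of $\mathbb F_q((1/T))$, and let $\bar k$ be the algebraic closure of $k$ in it. The geometric factorial and Γ-function [Th] are
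$$
\Pi(x)=\prod_{a\in A_+}\Big(1+\frac xa\Big)^{-1},\qquad \Gamma(x)=\frac{\Pi(x)}{x}.
$$
Let $\varpi$ be the Carlitz period. Write $y\approx y'$ if $y/y'\in\bar k^\times$. For $x\in k$, away from poles, the *standard functional equations* [Th] give
$$
\Pi(x+a)\approx\Pi(x)\qquad(a\in A),\tag{F1}
$$
$$
\prod_{\epsilon\in\mathbb F_q^\times}\Pi(\epsilon x)\approx\varpi\qquad(x\notin A),\tag{F2}
$$
$$
\prod_{a\in A,\ \deg a<\deg g}\frac{\Pi((x+a)/g)}{\Pi(a/g)}\approx\Pi(x)\qquad(g\in A_+).\tag{F3}
$$

For $x\in k$, let $\{x\}$ be the unique element of $x+A$ of absolute value $<1$. The *diamond bracket* $\langle x\rangle$ is $1$ if $\{x\}$ is a quotient of two monic polynomials, and $0$ otherwise.

Fix $f\in A_+$ of degree $d\ge1$, and put $G=(A/f)^\times$. Let $\mathcal A$ be the free abelian group on symbols $[x]$, $x\in f^{-1}A/A$. Define homomorphisms $\Pi:\mathcal A\to\mathbb C_\infty^\times$ and $\beta=(\beta_c)_{c\in G}:\mathcal A\to\mathbb Z^G$ by
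$$
\Pi([x])=\Pi(\{x\}),\qquad \beta_c([x])=\langle cx\rangle .
$$
The diamond bracket relation $\mathbf a\sim_f\mathbf b$ of [ABP] is the condition $\beta(\mathbf a)=\beta(\mathbf b)$.

**Theorem 1** (Anderson–Brownawell–Papanikolas).

*(a) For $\mathbf a_1,\dots,\mathbf a_s\in\mathcal A$, the numbers $\Pi(\mathbf a_1),\dots,\Pi(\mathbf a_s)$ are linearly independent over $\bar k$ if and only if $\beta(\mathbf a_1),\dots,\beta(\mathbf a_s)$ are pairwise distinct.*

*(b) If $\beta(\mathbf a)=\beta(\mathbf b)$, then for some $N\geq1$ the relation $\Pi(\mathbf a)^N\approx\Pi(\mathbf b)^N$ is obtained by multiplying and dividing instances of (F1)–(F3).*

*(c) The field generated over $\bar k$ by $\varpi$ and the values $\Gamma(x)$, $x\in f^{-1}A\setminus(\{0\}\cup-A_+)$, has transcendence degree*
$$
\nu=1+\frac{q-2}{q-1}\,\#G .
$$

Parts (a) and (c) are Theorem 6.2.1 and Corollary 6.2.2 of [ABP]. A *Γ-monomial* is a Laurent monomial in $\varpi$ and values of Γ at points of $k$. By (F1) and (F2), any finitely many Γ-monomials have the form $\Pi(\mathbf a)$, up to $\bar k^\times$, for a common $f$. So (a) also gives [ABP, Theorem 1.2.1]: a set of Γ-monomials is $\bar k$-linearly dependent exactly when some pair is, and the diamond bracket criterion decides which pairs are.

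### 1.2. Previous proofs

The original proof [ABP] has three large components:

1. a general linear independence criterion, now called the ABP criterion;
2. a structure theory of dual $t$-motives with geometric complex multiplication;
3. a construction of such motives from Coleman functions on cyclotomic curves.

Chang, Papanikolas and Yu [CPY] extended the theorem to include zeta values, using the same motives. Wei [We] recovered it as a case of a theorem on two-variable gamma values. His proof combines a generalization of component 3 with the analogue of Shimura's conjecture proved in [BCPW]. That work rests on Papanikolas's Tannakian theory [Pa], and hence on the ABP criterion. I know of no earlier proof of Theorem 1 that avoids $t$-motives.

For other constants there is a second approach. Denis discovered that $\varpi$ and certain Carlitz logarithms and zeta values are values of Mahler functions; see [De] and the survey [Pe]. Fernandes [Fe] proved an analogue of Nishioka's theorem on such values. Estienne [Es] recently reproved Papanikolas's theorem on Carlitz logarithms in this way, using a version with algebraic coefficients based on work of Adam and Denis.

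### 1.3. What is new

The theorem is not new; the proof is. We study the partial products
$$
\Pi_n(x)=\prod_{a\in A_+,\ \deg a<n}\Big(1+\frac xa\Big)^{-1}\in k^\times,\qquad x\in X:=\{b/f:\ b\in A,\ \deg b<d\},
$$
and extend $\Pi_n$ to a homomorphism $\mathcal A\to k^\times$ by $\Pi_n([x])=\Pi_n(\{x\})$. Each of the three components above is replaced by a short argument.

* **In place of 3:** a matrix recursion shows that $\Pi_n(\mathbf a)/\Pi(\mathbf a)$ is the value of one power series $F_{\mathbf a}$ at a point $u^{q^n}$ (§2).
* **In place of 2:** the exponent in $\Pi_n(\mathbf a)$ of a prime of degree just below $n$ is, up to sign, a coordinate of $\beta(\mathbf a)$. Reduction modulo such primes shows that the series $F_{\mathbf a}$ are independent (§3). This is the main new observation.
* **In place of 1:** a dimension count passes from the series to their values (§4). Its only Diophantine input is that a nonzero element of $A$ has absolute value at least $1$.

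Section 5 gives the Koblitz–Ogus argument, whose details are omitted in [ABP]. We neither use nor reprove the general ABP criterion. We also use no general theorem of Mahler's method.

Apart from (F1)–(F3), we quote only two textbook facts.

**(D)** *Every class in $(A/f)^\times$ contains infinitely many monic irreducible polynomials.* This is Kornblum's analogue of Dirichlet's theorem [Ro, Ch. 4].

**(L)** *If $\chi$ is a primitive complex Dirichlet character modulo $g\in A_+$ that is nontrivial on $\mathbb F_q^\times$, then*
$$
L(0,\chi)=\sum_{a\in A_+,\ \deg a<\deg g}\chi(a)\neq0 .
$$
This sum is a factor in the class number formula for cyclotomic function fields [Ro, Ch. 16]. Fact (L) is also used in [ABP], and we need it only in §5.

## 2. The partial products are values of a power series

Fix $u\in\bar k$ with $u^{q-1}=-1/T$, and put $u_n=u^{q^n}$. Then
$$
-u_n^{1-q}=T^{q^n},\qquad |u_n|=q^{-q^n/(q-1)}\longrightarrow0 .
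$$
Call a power series over $\mathbb C_\infty$ *convergent* if its radius of convergence is positive. The convergent series with constant term $1$ form a group under multiplication.

**Lemma 2.** *There are a finite extension $K\subset\bar k$ of $k$ and convergent series $F_{\mathbf a}\in1+zK[[z]]$, with $F_{\mathbf a+\mathbf b}=F_{\mathbf a}F_{\mathbf b}$, such that for every $\mathbf a\in\mathcal A$:*

*(i) $\Pi_n(\mathbf a)$ is a quotient of two elements of $A$ of degree $O(q^n)$;*

*(ii) $\Pi_n(\mathbf a)=\Pi(\mathbf a)\,F_{\mathbf a}(u_n)$ for all large $n$;*

*(iii) $F_{\mathbf a}(z^q)/F_{\mathbf a}(z)$ is algebraic over $K(z)$.*

*Proof.* By multiplicativity it suffices to treat $\mathbf a=[x]$ with $x\in X$.

*A recursion.* Carlitz's polynomial $e_n(y)=\prod_{a\in A,\,\deg a<n}(y+a)$ is $\mathbb F_q$-linear, since its roots form an $\mathbb F_q$-vector space. Put $\Psi_n(y)=e_n(y)/e_n(T^n)$. Then $\Psi_0(y)=y$, and
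$$
\prod_{a\in A_+,\ \deg a=n}\Big(1+\frac ya\Big)=\frac{e_n(T^n+y)}{e_n(T^n)}=1+\Psi_n(y).\tag{1}
$$
For $n\ge1$ we have
$$
\Psi_{n-1}(y)=\Psi_n(Ty)-T^{q^n}\Psi_n(y).
$$
Indeed, both sides are $\mathbb F_q$-linear of degree $<q^n$. Both vanish at $T^j$ for $0\le j<n-1$, and both equal $1$ at $T^{n-1}$. So they agree at $q^n$ points and are equal.

For $n\ge1$ the polynomial $\Psi_n$ vanishes on $\mathbb F_q$, so $\Psi_n(Tx)=\Psi_n(\{Tx\})$ for $x\in X$. The column vectors $\psi_n=(\Psi_n(x))_{x\in X}$ therefore satisfy
$$
\psi_{n-1}=(M-T^{q^n}I)\,\psi_n\qquad(n\ge1).\tag{2}
$$
Here $M$ is the square matrix over $\mathbb F_q$ with entries $1$ in the positions $(x,\{Tx\})$ and $0$ elsewhere.

*Proof of (i).* By (2) and Cramer's rule, the entries of $\psi_n$ have the common denominator $f\prod_{i=1}^n\det(M-T^{q^i}I)$. This is a nonzero polynomial of degree $O(q^n)$. By (1) we have $|1+\Psi_n(x)|=1$, so the corresponding numerator of $1+\Psi_n(x)$ has the same degree. Since $\Pi_n(x)^{-1}=\prod_{i<n}(1+\Psi_i(x))$, part (i) follows.

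*Solving the recursion.* Consider the matrix
$$
W(z)=z\prod_{i\ge0}\big(I+z^{(q-1)q^i}M\big).
$$
Its entries lie in $z\mathbb F_q[[z]]$, it is invertible for $0<|z|<1$, and
$$
W(z)=(M+z^{1-q}I)\,W(z^q).\tag{3}
$$
At $z=u_n$ this reads $W(u_n)=(M-T^{q^n}I)W(u_{n+1})$. Comparing with (2), we get by induction
$$
\psi_n=W(u_{n+1})\,\lambda\quad(n\geq 0),\qquad\text{where }\lambda=W(u_1)^{-1}\psi_0.\tag{4}
$$

The entries of $W(z^q)$ are the $q$-th powers of those of $W(z)$. So by (3), the finite-dimensional $\mathbb F_q(z)$-space spanned by the entries of $W(z)$ is stable under $w\mapsto w^q$. For each entry $w$, the elements $w,w^q,w^{q^2},\dots$ are thus linearly dependent, and $w$ is algebraic over $\mathbb F_q(z)$. Substituting $z=u_1$, which is transcendental over $\mathbb F_q$, shows that $W(u_1)$ has entries in $\bar k$. Hence the entries of $\lambda$ generate a finite extension $K$ of $k$.

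*Proof of (ii) and (iii).* Let $H_x(z)$ be $1$ plus the $x$-entry of $W(z^q)\lambda$. This series lies in $1+zK[[z]]$, has bounded coefficients, and is algebraic over $K(z)$. By (4), $H_x(u_n)=1+\Psi_n(x)$. The product
$$
F_{[x]}(z)=\prod_{i\ge0}H_x(z^{q^i})\in1+zK[[z]]
$$
converges formally, and uniformly on each closed disc about $0$ of radius $<1$. By (1),
$$
F_{[x]}(u_n)=\prod_{i\ge n}(1+\Psi_i(x))=\Pi_n(x)/\Pi(x).
$$
Finally, $F_{[x]}(z^q)/F_{[x]}(z)=1/H_x(z)$. ∎

For example, $H_{1/T}(z)=1-z^q/u$, so that $\Pi(1/T)^{-1}=\prod_{n\ge1}(1-u^{q^n-1})$.

The matrix $W$ is modelled on the product of Anderson and Thakur [AT]. Formula (4) is a local form of the interpolation of $\Psi_n(x)$ developed in [Th], [An] and [ABP, §5.4].

## 3. Independence of the power series

The next lemma is a count of prime factors, as in Legendre's formula for $n!$.

**Lemma 3.** *Let $c\in G$, and let $v\in A_+$ be irreducible of degree $m$, with $cv\equiv1\pmod f$. If $0\le h\le m-d$, then*
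$$
\operatorname{ord}_v\Pi_{m+h}(\mathbf a)=-\beta_c(\mathbf a)\qquad\text{for all }\mathbf a\in\mathcal A .
$$

*Proof.* For $b\in A$ with $\deg b<d$, put
$$
N_b=\prod_{a\in A_+,\ \deg a<m+h}(fa+b),\qquad\text{so that}\qquad\Pi_{m+h}(b/f)=N_0/N_b .
$$
The factors of $N_b$ are the monic polynomials congruent to $b$ modulo $f$ with degree in $[d,\,m+h+d)$. None is divisible by $v^2$, because $m+h+d\le2m$. As $m\ge d$, those divisible by $v$ are exactly the products $vw$ with
$$
w\in A_+,\qquad w\equiv cb\pmod f,\qquad \deg w<h+d .
$$
The class of $cb$ contains $\langle cb/f\rangle$ monic polynomials of degree $<d$, and $q^{j-d}$ monic polynomials of each degree $j\ge d$. Hence
$$
\operatorname{ord}_vN_b=\langle cb/f\rangle+\frac{q^h-1}{q-1},
$$
and $\operatorname{ord}_v(N_0/N_b)=-\langle cb/f\rangle$. The lemma follows by additivity. ∎

Let $\mathcal L$ be the field of Laurent series in $\mathbb C_\infty((z))$ that are algebraic over $\mathbb C_\infty(z)$.

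**Lemma 4.** *If $\beta(\mathbf a)\ne0$, then $F_{\mathbf a}\notin\mathcal L$.*

*Proof.* Replacing $\mathbf a$ by $-\mathbf a$ if necessary, we may assume that $\beta_c(\mathbf a)<0$ for some $c\in G$.

Suppose $F_{\mathbf a}\in\mathcal L$. Then $P(-z^{1-q},\Pi(\mathbf a)F_{\mathbf a})=0$ for some nonzero $P\in\mathbb C_\infty[Z,Y]$. After dividing by a power of $Y$, we have $P(Z,0)\ne0$. By Lemma 2(ii),
$$
P\big(T^{q^n},\Pi_n(\mathbf a)\big)=0\qquad\text{for all large }n.\tag{5}
$$
Both arguments lie in $k$. Apply to the coefficients of $P$ a $k$-linear map $\mathbb C_\infty\to k$ that is nonzero on some coefficient of $P(Z,0)$, and clear denominators. We may thus assume that (5) holds with $P\in A[Z,Y]$ and $P(Z,0)\neq0$.

Fix $h\ge0$ with $P(T^{q^h},0)\ne0$. By (D), there are monic irreducibles $v$ of arbitrarily large degree $m$ with $cv\equiv1\pmod f$. Take $n=m+h$. Since the field $A/v$ has $q^m$ elements, $T^{q^n}\equiv T^{q^h}\pmod v$. For large $m$, Lemma 3 gives $\operatorname{ord}_v\Pi_n(\mathbf a)>0$. Reducing (5) modulo $v$ shows that $v$ divides the fixed nonzero polynomial $P(T^{q^h},0)$. This is impossible for large $m$. ∎

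The usual shortest-relation argument turns this into linear independence.

**Lemma 5.** *If $\beta(\mathbf a_1),\dots,\beta(\mathbf a_s)$ are pairwise distinct, then $F_{\mathbf a_1},\dots,F_{\mathbf a_s}$ are linearly independent over $\mathcal L$.*

*Proof.* Take a counterexample $\sum_{i=1}^sR_iF_{\mathbf a_i}=0$ with $s$ minimal. Then $s\ge2$ and all $R_i\in\mathcal L^\times$. Dividing by the first term, we may assume that $R_1=1$ and $\mathbf a_1=0$.

Let $\sigma$ be the substitution $z\mapsto z^q$ on $\mathbb C_\infty((z))$. It fixes only the constants, and it maps $\mathcal L$ into itself. By Lemma 2(iii), it also maps each line $\mathcal LF_{\mathbf a_i}$ into itself. Hence
$$
\sum_{i=2}^s\big(\sigma(R_iF_{\mathbf a_i})-R_iF_{\mathbf a_i}\big)=0
$$
is a shorter relation, so all its terms vanish. Thus $R_2F_{\mathbf a_2}$ is constant and $F_{\mathbf a_2}\in\mathcal L$. Since $\beta(\mathbf a_2)\ne\beta(\mathbf a_1)=0$, this contradicts Lemma 4. ∎

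## 4. Independence of the values

The following is a form of Mahler's auxiliary polynomial argument (compare [Ni] and [AF]). No bound on the coefficients of the auxiliary polynomial is needed.

**Proposition 6.** *If $\beta(\mathbf b_1),\dots,\beta(\mathbf b_r)$ are linearly independent over $\mathbb Z$, then the numbers $\omega_j=\Pi(\mathbf b_j)$ are algebraically independent over $\bar k$.*

*Proof.* Suppose not. As $\bar k/k$ is algebraic, $P(\omega_1,\dots,\omega_r)=0$ for some nonzero $P\in k[Y_1,\dots,Y_r]$. Let $\delta\geq 1$ be its total degree.

Let $D>\delta$ be an integer. Let $V$ be the $K$-span of the $D^r$ monomials $\omega_1^{\alpha_1}\cdots\omega_r^{\alpha_r}$ with $0\le\alpha_j<D$. Multiplying $P$ by the monomials of degree $<D-\delta$ in each variable gives $(D-\delta)^r$ independent linear relations among them. Therefore
$$
\dim_kV\le[K:k]\big(D^r-(D-\delta)^r\big)\le C_1D^{r-1},\qquad C_1=[K:k]\,r\delta .
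$$

The polynomials $Q\in k[Z,Y_1,\dots,Y_r]$ of degree $<D$ in each variable form a $k$-vector space of dimension $D^{r+1}$. For such a $Q$, consider the convergent series
$$
E(z)=Q\big(-z^{q-1},\ \omega_1F_{\mathbf b_1}(z),\ \dots,\ \omega_rF_{\mathbf b_r}(z)\big).
$$
Each coefficient of $E$ lies in $V$ and depends $k$-linearly on $Q$. Requiring the first $\lfloor D^2/(2C_1)\rfloor$ coefficients to vanish thus imposes at most $D^{r+1}/2$ linear conditions over $k$. Choose a solution $Q\ne0$, scaled to have coefficients in $A$.

The monomials in $F_{\mathbf b_1},\dots,F_{\mathbf b_r}$ are series $F_{\mathbf a}$ with pairwise distinct $\beta(\mathbf a)$, and the $\omega_j$ are nonzero. So $E\ne0$ by Lemma 5. Write
$$
E=\kappa z^\ell+(\text{higher terms}),\qquad\kappa\ne0,\qquad\ell\ge\lfloor D^2/(2C_1)\rfloor .
$$
Near $0$ the first term dominates. Hence, for all large $n$,
$$
|E(u_n)|=|\kappa|\,q^{-\ell q^n/(q-1)}\neq0.\tag{6}
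$$

On the other hand, for large $n$ Lemma 2(ii) gives
$$
E(u_n)=Q\big(T^{-q^n},\ \Pi_n(\mathbf b_1),\ \dots,\ \Pi_n(\mathbf b_r)\big)\in k .
$$
By Lemma 2(i), this rational function has a denominator of degree at most $C_2Dq^n$, with $C_2$ independent of $D$ and $n$. It is nonzero, so
$$
|E(u_n)|\ge q^{-C_2Dq^n}.\tag{7}
$$
Keep $D$ fixed and let $n\to\infty$ in (6) and (7). We obtain
$$
\lfloor D^2/(2C_1)\rfloor\le\ell\le(q-1)C_2D .
$$
This is false for large $D$. ∎

## 5. The standard relations and the end of the proof

It remains to show that the functional equations account for the kernel of $\beta$. We follow the classical method of Koblitz–Ogus [KO] and Kubert [Ku].

In this section $x$ and $y$ range over $f^{-1}A/A$. Put $\rho(x)=\sum_{\epsilon\in\mathbb F_q^\times}[\epsilon x]$. Let $\mathcal R\subset\mathcal A$ be the subgroup generated by $[0]$, the elements $\rho(x)-\rho(1/f)$ for $x\ne0$, and the elements
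$$
\sum_{gy=x}[y]-\sum_{gy=0}[y]-[x]\qquad\big(g\in A_+,\ \ g\mid f,\ \ x\in gf^{-1}A/A\big).
$$
By (F1)–(F3), $\Pi(\mathcal R)\subset\bar k^\times$. Proposition 6 with $r=1$ then gives $\mathcal R\subset\ker\beta$.

**Lemma 7.** *The group $\beta(\mathcal A)$ has rank $\nu$, and $(\ker\beta)/\mathcal R$ is finite.*

*Proof.* Since $\mathcal A/\mathcal R$ is finitely generated and maps onto $\beta(\mathcal A)$, it suffices to prove
$$
\operatorname{rank}(\mathcal A/\mathcal R)\le\nu\le\operatorname{rank}\beta(\mathcal A).
$$
Call a complex character *odd* if it is nontrivial on $\mathbb F_q^\times$. The group $G$ has $\#G-\#G/(q-1)=\nu-1$ odd characters. We regard each as a primitive character modulo its conductor.

*The second inequality.* For a character $\chi$ of $G$, put $\beta_\chi=\sum_{c\in G}\chi(c)\beta_c$. If $\chi$ is trivial, then $\beta_\chi([1/f])>0$. If $\chi$ is odd of conductor $g$, then by (L),
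$$
\beta_\chi([1/g])=\frac{\#G}{\#(A/g)^\times}\,L(0,\chi)\ne0 .
$$
Moreover $\beta_\chi([cx])=\chi(c)^{-1}\beta_\chi([x])$ for $c\in G$. So these $\nu$ nonzero functionals lie in distinct eigenspaces for $G$, and are linearly independent. They factor through $\beta$, which proves the inequality.

*The first inequality.* Let $\phi:\mathcal A/\mathcal R\to\mathbb C$ be a homomorphism, and write $\phi(x)$ for $\phi([x])$. Impose the $\nu$ linear conditions
$$
\phi(\rho(1/f))=0,\qquad\sum_{c\in(A/g)^\times}\chi(c)\,\phi(c/g)=0\quad(\chi\text{ odd, of conductor }g\mid f).\tag{8}
$$
It is enough to show that they force $\phi=0$.

By the first condition and the definition of $\mathcal R$, the sum of $\phi$ over every $\mathbb F_q^\times$-orbit is zero. Consequently
$$
\sum_{gy=x}\phi(y)=\phi(x)\qquad\big(g\in A_+,\ \ g\mid f,\ \ x\in gf^{-1}A/A\big).\tag{9}
$$

Suppose $\phi\ne0$. Take a monic $g\mid f$ of least degree such that $\phi$ does not vanish identically on $g^{-1}A/A$. Then $g\ne1$, and $\phi(c/g)=0$ unless $c$ is a unit modulo $g$. So some character $\chi$ of $(A/g)^\times$ has
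$$
S:=\sum_{c\in(A/g)^\times}\chi(c)\,\phi(c/g)\ne0 .
$$
This $\chi$ is odd, because the orbit sums of $\phi$ vanish. By (8), its conductor $g'$ must be a proper divisor of $g$. For each $c_0\in(A/g')^\times$, relation (9) for the divisor $g/g'$ gives
$$
\sum_{c\in A/g,\ \ c\equiv c_0\bmod g'}\phi(c/g)=\phi(c_0/g')=0,
$$
the last equality by the minimality of $g$. The non-units $c$ contribute nothing to this sum. Multiplying by $\chi(c_0)$ and summing over $c_0$ gives $S=0$, a contradiction. ∎

**Proof of Theorem 1.** If $\beta(\mathbf a)=\beta(\mathbf b)$, then by Lemma 7 a positive multiple of $\mathbf a-\mathbf b$ lies in $\mathcal R$. This proves (b). It also shows that $\Pi(\mathbf a)\approx\Pi(\mathbf b)$, since $\bar k$ is algebraically closed.

By Lemma 7, we can choose $\mathbf b_1,\dots,\mathbf b_\nu\in\mathcal A$ whose images form a $\mathbb Z$-basis of $\beta(\mathcal A)$. By Proposition 6, the numbers $\omega_j=\Pi(\mathbf b_j)$ are algebraically independent over $\bar k$. If $\beta(\mathbf a)=\sum_jm_j\beta(\mathbf b_j)$, the previous paragraph gives
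$$
\Pi(\mathbf a)\approx\omega_1^{m_1}\cdots\omega_\nu^{m_\nu}.
$$
Laurent monomials in algebraically independent numbers are linearly independent exactly when their exponent vectors are pairwise distinct. This proves (a).

Finally, by (F1) and (F2), the field in (c) is $\bar k(\Pi(\mathcal A))=\bar k(\omega_1,\dots,\omega_\nu)$. It has transcendence degree $\nu$. ∎
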